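\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\DeclareMathOperator{\Pol}{Pol}

\begin{document}

\title[Strong non-rigidity of tight Euclidean designs]
{A short proof of the strong non-rigidity of certain tight Euclidean designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bannai, Bannai and Suprijanto proved that four families of tight Euclidean
designs are strongly non-rigid, using the implicit function theorem and
computations of Jacobian ranks. We give an elementary proof in which some
points of the design slide along a line or a conic while the others stay
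fixed. It rests on one identity between rational functions of one variable,
and needs neither a classification of the designs nor their coordinates.
We also settle the cases in which a supporting sphere degenerates to the
origin.
\end{abstract}

\maketitle

\section{Introduction}

A spherical $t$-design, in the sense of Delsarte, Goethals and Seidel
\cite{DGS}, is a finite subset of $S^{n-1}$ on which every polynomial of
degree at most $t$ has the same mean as on the whole sphere. Neumaier and
Seidel \cite{NS} extended this notion to weighted sets on several concentric
spheres. We use the version of \cite{BB}, in which the origin may belong to
the set.

Let $n\ge2$, and let $X\subset\RR^n$ be a finite set with a positive weight
function $w$. The spheres centered at $0$ which meet $X$ are said to
\emph{support} $X$; here $\{0\}$ counts as a sphere. Let $p$ be their number
and $S$ their union. For a polynomial $f$, put
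\[
L_X(f)=\sum_{x\in X}w(x)f(x),
\]
and let $\bar f(x)$ be the mean of $f$ over the sphere through $x$ centered
at $0$.

\begin{definition}\label{def:design}
$(X,w)$ is a \emph{Euclidean $t$-design} if $L_X(f)=L_X(\bar f)$ for all
polynomials $f$ of degree at most $t$.
\end{definition}

Write $\Pol_e$ for the space of polynomials of degree at most $e$, and
$\Pol_e^*$ for the subspace of those with $f(-x)=(-1)^ef(x)$.

\begin{definition}\label{def:tight}
A Euclidean $2e$-design is \emph{tight} if
\[
|X|=\dim\Pol_e(S)=\dim\Pol_e(\RR^n).
\]
A Euclidean $(2e+1)$-design with $X=-X$ and $w(-x)=w(x)$ is
\emph{antipodal tight} if the number of classes $\{x,-x\}$ in $X$ equals
both $\dim\Pol_e^*(S)$ and $\dim\Pol_e^*(\RR^n)$.
\end{definition}

Thus a tight $2$-design has $n+1$ points. In the plane, a tight $4$-design
has six points, and antipodal tight $3$- and $5$-designs have two and four
classes respectively. These counts are all that we need from tightness.

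Bannai, Bannai and Suprijanto \cite{BBS} discovered that certain tight
designs can be deformed so that two points of one sphere move to different
spheres. Their main theorem is Theorem \ref{thm:main} below. For $t=2,3$ it
can also be read off from the classifications in \cite{BBS,Et}, so the
substantial cases are $t=4,5$. There the proof in \cite{BBS} applies the
implicit function theorem to the design equations, of which there are
twelve in eighteen unknowns when $t=4$, and reports that the Jacobian has
full rank at explicit designs. Gorbachev \cite{Gor} has recently used the
Jacobian method for cubature formulas on $S^2$. For the classification of
planar tight designs, which we do not use, see \cite{BBHS,Et5}.

Our proof starts from the classical fact that quadrature formulas on the
line with $m$ nodes and degree $2m-2$ come in one-parameter families
\cite[Chapter~1]{Akh}, \cite{BKRSV}. For $m=5$ this degree is $8$, exactly
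the degree of a quartic restricted to a parametrized conic. Hence five of
the six points of a tight $4$-design can slide along the conic through
them, unless it is singular; in that case three of them slide along a line.

Several ideas in this argument have appeared elsewhere. Curto and Yoo
\cite{CY} solve the nonsingular quartic moment problem in the plane by
removing one point mass, which leaves a problem on a conic. Reducing
moment and quadrature problems on rational curves to one variable is a
standard method \cite{Zal,RT}. Replacing part of a design by a set with the
same moments is studied in \cite{HINST}. Our contribution is to obtain
strong non-rigidity from these ideas.

Section 2 contains two lemmas, Section 3 states the theorem, and Section 4
proves it. The remaining sections are supplements, not needed for that
proof. Section 5 gives examples for each number of spheres listed in
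\cite[Corollary~3.9]{BBS}, and Section 6 treats antipodal $5$-designs
containing the origin.

\section{Basic facts on Euclidean designs and quadrature}

\begin{lemma}\label{lem:moments}
Let $X$ be a Euclidean $t$-design, and let $X'$ be a weighted set with
$L_{X'}(f)=L_X(f)$ for all homogeneous polynomials $f$ of degrees
$1,\ldots,t$. Then $X'$ is a Euclidean $t$-design.
\end{lemma}

\begin{proof}
If $f$ is homogeneous of degree $k$, then $\bar f(x)=c\|x\|^k$, with $c=0$
for odd $k$. So $f-\bar f$ is a homogeneous polynomial of degree $k$, and it
is zero for $k=0$. Hence $L_{X'}(f-\bar f)=L_X(f-\bar f)=0$ for $k\le t$.
\end{proof}

The next lemma is the classical fact mentioned above, transported to a
curve.

\begin{lemma}\label{lem:slide}
Let $U\subseteq\RR$ be open, let $\gamma:U\to\RR^n$ be continuous and
injective, and let $h:U\to(0,\infty)$ be continuous. Let
$y_i=\gamma(s_i)$, $1\le i\le m$, be distinct points with weights $w_i>0$.
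Then there are points $y_i'\in\gamma(U)\setminus\{y_i\}$ and weights
$w_i'>0$, arbitrarily close to $y_i$ and $w_i$, such that
\[
\sum_{i=1}^m w_i'f(y_i')=\sum_{i=1}^m w_if(y_i)
\]
whenever $h(s)f(\gamma(s))$ is a polynomial in $s$ of degree at most $2m-2$.
\end{lemma}

\begin{proof}
Put $v_i=w_i/h(s_i)$ and write
\[
\sum_{i=1}^m\frac{v_i}{s-s_i}=\frac{A(s)}{B(s)},\qquad
B(s)=\prod_{i=1}^m(s-s_i).
\]
As no $v_i$ is zero, $A$ and $B$ are coprime. So $AC-BD=1$ for some real
polynomials $C,D$ of degree less than $m$. For small $\tau\ne0$, the monic
polynomial $B+\tau C$ has a simple real root $s_i'$ near each $s_i$, and
$s_i'\ne s_i$ because $A(s_i)C(s_i)=1$. Therefore
\[
\frac{A+\tau D}{B+\tau C}=\sum_{i=1}^m\frac{v_i'}{s-s_i'},
\]
where $s_i'\to s_i$ and $v_i'\to v_i$ as $\tau\to0$. Now
\[
\frac AB-\frac{A+\tau D}{B+\tau C}=\frac{\tau}{B(B+\tau C)}=O(s^{-2m})
\qquad(s\to\infty).
\]
Comparing coefficients of $s^{-k-1}$ gives
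$\sum v_i'(s_i')^k=\sum v_is_i^k$ for $0\le k\le 2m-2$. Take
$y_i'=\gamma(s_i')$ and $w_i'=v_i'h(s_i')$.
\end{proof}

We say that the points $y_1,\ldots,y_m$ \emph{slide} along the curve.

\section{Strong non-rigidity of Euclidean designs}

\begin{definition}[\cite{BBS}]
A Euclidean $t$-design $(\{x_1,\ldots,x_N\},w)$ is \emph{strongly non-rigid}
if, for every $\varepsilon>0$, some Euclidean $t$-design
$(\{x_1',\ldots,x_N'\},w')$ satisfies:
\begin{itemize}
\item[(1)] $\|x_i-x_i'\|<\varepsilon$ and $|w(x_i)-w'(x_i')|<\varepsilon$
for all $i$;
\item[(2)] $\|x_i\|=\|x_j\|$ but $\|x_i'\|\ne\|x_j'\|$ for some $i,j$.
\end{itemize}
\end{definition}

The following designs are the ones examined in \cite{BBS} for $t=4,5$. In
both, $r>0$ and $r\ne1$.

\begin{example}[\cite{BB}]\label{ex:triangles}
Let $T$ be an equilateral triangle inscribed in $S^1$. With weight $1$ on
$T$ and $r^{-3}$ on $-rT$, the set $T\cup(-rT)$ is a tight $4$-design.
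\end{example}

\begin{example}[\cite{Et}]\label{ex:squares}
The points $(\pm1,0)$, $(0,\pm1)$ with weight $1$ and the four points
$\frac r{\sqrt2}(\pm1,\pm1)$ with weight $r^{-4}$ form an antipodal tight
$5$-design.
\end{example}

\begin{theorem}[{\cite[Theorem~3.8]{BBS}}]\label{thm:main}
Each of the following is strongly non-rigid as a Euclidean design of the
stated strength:
\begin{itemize}
\item[(1)] a tight spherical $2$-design in $S^{n-1}$;
\item[(2)] an antipodal tight spherical $3$-design in $S^1$;
\item[(3)] a tight Euclidean $4$-design in $\RR^2$ supported by two
concentric spheres;
\item[(4)] an antipodal tight Euclidean $5$-design in $\RR^2$ supported by
two concentric spheres of positive radii.
\end{itemize}
\end{theorem}

\begin{remark}
In (3) we allow one sphere to be $\{0\}$, as happens for a regular pentagon
with its center. In (4), positivity of the radii is implicit in \cite{BBS},
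whose proof concerns Example \ref{ex:squares}. It cannot be dropped: by
Proposition \ref{prop:origin}, the conclusion fails whenever $0\in X$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}

Cases (1), (3) and (4) share one plan. We slide some points of $X$ along a
curve $\Gamma$, keeping the other points and their weights fixed, so that
$L_X$ is unchanged on $\Pol_t$. The new set is a $t$-design by Lemma
\ref{lem:moments}, and its points are distinct if the motion is small. It
then suffices to check the following condition.
\begin{itemize}
\item[$(*)$] Some supporting sphere $\Sigma$ contains a sliding point $y$
and a fixed point $x$, and $\Gamma\cap\Sigma$ is finite.
\end{itemize}
Indeed, a point $y'\ne y$ of $\Gamma$ close enough to $y$ is then not on
$\Sigma$, so $\|y'\|\ne\|x\|$.

When $\Gamma$ is a line, the finiteness in $(*)$ is automatic. Moreover,
Lemma \ref{lem:slide} with $\gamma$ affine and $h=1$ shows that $m$
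collinear points can slide whenever $t\le2m-2$.

\medskip\noindent
{\bf (1) Tight spherical $2$-designs.}
There are $n+1\ge3$ points, all on one sphere. Slide two of them along the
line joining them, which is possible since $2=2\cdot2-2$. A third point is
fixed, so $(*)$ holds.

\medskip\noindent
{\bf (2) Antipodal tight spherical $3$-designs in $S^1$.}
Here $X=\{\pm x,\pm y\}$. Replace $\pm y$ by $\pm\lambda y$ and divide their
weight by $\lambda^2$. This preserves $L_X$ on forms of degree $1$, $2$ and
$3$, so Lemma \ref{lem:moments} applies. Take $\lambda\ne1$ close to $1$.

\medskip\noindent
{\bf (3) Tight $4$-designs in $\RR^2$.}
Suppose first that three of the six points are collinear. Slide them along
their line, which is possible since $4=2\cdot3-2$. Three collinear points do
not lie on one sphere, so both supporting spheres contain a sliding point.
One of them also contains a fixed point, and $(*)$ holds.

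Suppose now that no three points are collinear. Choose distinct $x,y\in X$
on the same circle $\Sigma$. The five points of $X\setminus\{x\}$ lie on a
conic $\Gamma$, which is nonsingular since no three of them are collinear.
We have $\Gamma\ne\Sigma$, since otherwise $X\subset\Sigma$. Hence
$\Gamma\cap\Sigma$ is finite.

Projection from a point of $\Gamma\setminus X$ gives an injective
parametrization
\[
\gamma(s)=\Bigl(\frac{P_1(s)}{P_0(s)},\frac{P_2(s)}{P_0(s)}\Bigr),
\qquad \deg P_j\le2,\qquad U=\{s:P_0(s)\ne0\}.
\]
The five points lie in $\gamma(U)$, provided that the line of parameter
$s=\infty$ is chosen to miss them. Put $h=P_0^4$. For $f\in\Pol_4$, the
function $h(s)f(\gamma(s))$ is a polynomial of degree at most
$8=2\cdot5-2$. So the five points slide while $x$ is fixed, and $(*)$ holds.

\medskip\noindent
{\bf (4) Antipodal tight $5$-designs in $\RR^2$.}
Write $X=\{\pm x_1,\ldots,\pm x_4\}$. Whenever $x_i$ slides to $x_i'$, we
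move $-x_i$ to $-x_i'$ and give it the same weight. Odd polynomials then
keep the sum $0$. So we need only consider $f=f_0+f_2+f_4$, with $f_k$
homogeneous of degree $k$.

Suppose first that two of the $x_i$, say $x_1$ and $x_2$, are proportional.
After a change of sign, both lie on the ray $\gamma(s)=\sqrt s\,x_1$, $s>0$.
As $f(\gamma(s))$ is a polynomial of degree at most $2=2\cdot2-2$, they
slide with $h=1$. They lie on different circles, one of which contains the
fixed point $x_3$. So $(*)$ holds.

Suppose now that no two of the $x_i$ are proportional. Number them so that
$x_3$ and $x_4$ lie on the same circle $\Sigma$. By interpolation there is a
quadratic form $q$ with $q(x_1)=q(x_2)=q(x_3)=1$. The conic
$\Gamma=\{q=1\}$ differs from $\Sigma$, since otherwise $X\subset\Sigma$.
Hence $\Gamma\cap\Sigma$ is finite.

Take a basis $e_1,e_2$ with $e_2$ proportional to no $x_i$, and put
$u_s=e_1+se_2$. On $U=\{s:q(u_s)>0\}$ define
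\[
\gamma(s)=u_s/\sqrt{q(u_s)},\qquad h(s)=q(u_s)^2.
\]
After changes of sign, $x_1,x_2,x_3\in\gamma(U)$. The function
\[
h(s)f(\gamma(s))=f_0\,q(u_s)^2+f_2(u_s)\,q(u_s)+f_4(u_s)
\]
is a polynomial of degree at most $4=2\cdot3-2$. So $x_1,x_2,x_3$ slide
while $x_4$ is fixed, and $(*)$ holds. \qed

\section{Tight designs on a prescribed number of spheres}

A polynomial of degree at most $1$ vanishing on a sphere of positive radius
is zero. So is a polynomial of degree at most $2$ vanishing on two
concentric spheres. Hence, for $2\le t\le5$ and $p\ge2$, the conditions on
$S$ in Definition \ref{def:tight} are automatic, and tightness is only a
count of points. In particular, the deformed designs of Section 4 are tight.

They also fall into infinitely many similarity classes, since a ratio of two
radii takes infinitely many values. The same reason applies to every family
below. These families give the more precise statement of
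\cite[Corollary~3.9]{BBS}; we claim no priority for them.

\begin{proposition}
In each of the following cases there are infinitely many pairwise
non-similar tight Euclidean designs supported by exactly $p$ spheres:
\begin{itemize}
\item[(1)] $2$-designs in $\RR^n$, with $2\le p\le n+1$;
\item[(2)] antipodal $3$-designs in $\RR^2$, with $p=2$;
\item[(3)] $4$-designs in $\RR^2$, with $p=3$ or $4$;
\item[(4)] antipodal $5$-designs in $\RR^2$, with $p=3$ or $4$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) This is the description in \cite{BBS}, in matrix form. Take positive
numbers $w_0,\ldots,w_n$ with sum $1$ and exactly $p$ distinct values.
Complete the column $(\sqrt{w_i})$ to an orthogonal matrix, and write its
rows as $\sqrt{w_i}\,(1,x_i)$. Orthonormality of the columns says that the
$x_i$ with weights $w_i$ form a $2$-design. Orthonormality of the rows gives
$\|x_i\|^2=1/w_i-1$ and $\langle x_i,x_j\rangle=-1$ for $i\ne j$. So the
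points are distinct and have $p$ different norms.

\smallskip
(2) Use the sets $\{\pm x,\pm\lambda y\}$ of Section 4.

\smallskip
(3) For $p=3$, identify $\RR^2$ with $\mathbb C$. The design conditions say
that $L_X$ vanishes on $z,z^2,z^3,z^4,|z|^2z,|z|^2z^2$. Let
$\pi/2<\theta<2\pi/3$ and put
\[
c=\cos\theta,\quad a=2c-1,\quad b=\frac ac\cos\frac\theta2,\quad
d=4c^2+2c-1.
\]
Give the points $1,e^{\pm i\theta}$ weight $1$, the points
$be^{\pm i\theta/2}$ weight $-8c^4/(a^3(1+c))$, and the point $a$ weight
$d/a^3$. The weights are positive and $1<-a<b$. The three circles contribute
to $L_X$ as follows:
\[
\begin{array}{c|ccc}
 &1,\ e^{\pm i\theta}&be^{\pm i\theta/2}&a\\ \hline
z&2c+1&-8c^3/a^2&d/a^2\\
|z|^2z&2c+1&-4c(1+c)&d\\
z^3&8c^3-6c+1&-4ac(1+c)&d\\
z^4&a(2c+1)(4c^2-3)&-4a(1+c)(2c^2-1)&ad
\end{array}
\]
Every row has sum $0$. The rows for $z^2$ and $|z|^2z^2$ are $a$ times the
first two.

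For $p=4$, let $g=(1+\sqrt5)/2$. The vectors $(0,\pm1,g)$, $(1,\pm g,0)$,
$(\pm g,0,1)$ and their negatives form a regular icosahedron, which is a
spherical $5$-design \cite{DGS}. Rotate about the second axis through a small
angle $\theta>0$, so that the third coordinates of the six vectors become
\[
g\cos\theta\ \text{(twice)},\qquad\sin\theta\ \text{(twice)},\qquad
\cos\theta\pm g\sin\theta.
\]
Write the rotated vectors as $z_i(x_i,1)$ with $x_i\in\RR^2$, and give $x_i$
weight $z_i^4$. For $f\in\Pol_4$, the sum $L_X(f)$ is six times the mean of
the quartic form $z^4f(x/z)$ over the circumscribed sphere. Thus $L_X$ is
$O(2)$-invariant on $\Pol_4$, and $X$ is a $4$-design. The numbers
$\|x_i\|^2=(1+g^2)/z_i^2-1$ take exactly four values.

\smallskip
(4) For $p=3$, start from the regular hexagon in $S^1$ through $(1,0)$, with
weight $1$; it is a $5$-design. Replace $\pm(1,0)$ by the two pairs
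$\pm(\sqrt s,0)$ with weight $1/(2s)$, where $s=1\pm\delta$ and
$0<\delta<1$. This preserves $L_X$ on forms of degrees $1,\ldots,5$, so
Lemma \ref{lem:moments} applies.

For $p=4$, deform Example \ref{ex:squares} as in Section 4, with $x_3=(1,0)$
and $x_4=(0,1)$. In coordinates $(\xi,\eta)$ the conic is
$\xi^2+(2r^{-2}-1)\eta^2=1$. We know that $\|x_3'\|\ne\|x_4\|$, so it remains
to show that $\|x_1'\|\ne\|x_2'\|$. Otherwise $\eta^2$ has the same value
$\kappa$, close to $r^2/2$, at $x_1'$ and $x_2'$. The quartic
$\xi\eta(\eta^2-\kappa)$ has mean $0$ on every supporting circle. But it
vanishes at $\pm x_1',\pm x_2',\pm x_4$ and has one nonzero value at
$\pm x_3'$, which contradicts Definition \ref{def:design}.
\end{proof}

\section{Concluding remarks}

\noindent
(1) The deformations in cases (1), (3) and (4) of Theorem \ref{thm:main}
preserve $L_X$ on all of $\Pol_t$. So if $X$ is a cubature formula of degree
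$t$ for a given measure, the deformed designs are cubature formulas for the
same measure.

\medskip\noindent
(2) A regular hexagon with its center is an antipodal tight $5$-design in the
sense of Definition \ref{def:tight}. Such designs must be excluded from
Theorem \ref{thm:main}(4). This is related to M\"oller's work on minimal
cubature formulas of odd degree \cite{Mol}; we give a direct proof.

\begin{proposition}\label{prop:origin}
An antipodal tight Euclidean $5$-design in $\RR^2$ supported by $\{0\}$ and
one circle is not strongly non-rigid.
\end{proposition}

\begin{proof}
The design is $\{0,\pm u_1,\pm u_2,\pm u_3\}$ with $\|u_i\|=\rho$. Let
$X'=\{x_0,\ldots,x_6\}$ be any $5$-design with $x_0$ near $0$, $x_i$ near
$u_i$, and $x_{i+3}$ near $-u_i$, for $i=1,2,3$. Let $q$ and $\tilde q$ be
the quadratic forms equal to $1$ on $x_1,x_2,x_3$ and on $x_4,x_5,x_6$
respectively. Both are close to $\|x\|^2/\rho^2$, so neither equals $1$ at
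$x_0$.

The functional $L_{X'}$ vanishes on odd polynomials of degree at most $5$.
Applying it to $(q-1)(\tilde q-1)\ell$, for all linear forms $\ell$, gives
$x_0=0$. Applying it to $(q-1)F$, where $F$ is a cubic form vanishing at
exactly two of $x_4,x_5,x_6$, shows that $q=1$ at the third. So $q=1$ at
$x_1,\ldots,x_6$.

Write $q=c\|x\|^2+H$, with $H$ a harmonic quadratic form. The polynomial
$(q-1)H$ vanishes on $X'$, and $(c\|x\|^2-1)H$ has mean $0$ on every sphere
centered at $0$. Subtracting gives $L_{X'}(H^2)=0$. Hence $H$ vanishes on
$X'$, and $x_1,\ldots,x_6$ all have the same norm.
\end{proof}

\end{document}
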